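# Periodic orbits of symplectic billiards: a doubled lower bound, all periods, and a sharp generic count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers, Chavez Caliz and Tabachnikov proved that the symplectic billiard in a strictly convex hypersurface in $\mathbb R^{2n}$ has at least $(n-1)(p-1)+1$ orbits of period $2p$, for $p$ an odd prime. We double this bound. We also prove that there are at least $(n-1)(p-1)+2$ orbits of period $p$, and at least $k/2$ orbits of period $k$ for every $k\ge3$. A generic table has at least $n(p-1)$ orbits of period $p$, and this is optimal for all $n$ and $p$.

## 1. Introduction

Throughout, $n\ge2$. Identify $\mathbb R^{2n}$ with $\mathbb C^n$, let $J$ be multiplication by $i$, and put $\omega(a,b)=\langle Ja,b\rangle$. A *table* is a closed strictly convex $C^1$ hypersurface $M$, with outward unit normal $\nu$. It is *regular* if it is $C^\infty$ with positive definite second fundamental form.

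For $k\ge3$, a *$k$-periodic orbit* of the symplectic billiard is a sequence $(z_j)_{j\in\mathbb Z_k}$ in $M$ with
$$z_{j+1}-z_{j-1}=\lambda_jJ\nu(z_j),\qquad \lambda_j>0. \tag{1}$$
Let $N_k(M)$ be the number of these orbits modulo cyclic shifts. This is the convention of [2]: iterates of shorter orbits are included, and the reverse of an orbit is not an orbit. Put
$$m=\lfloor (k-1)/2\rfloor .$$

### Previous results

Albers and Tabachnikov [1] proved that $N_k\ge1$ and that $N_3,N_4\ge2n$. Albers, Chavez Caliz and Tabachnikov [2, Theorem 4] proved
$$N_{2p}\ge (n-1)(p-1)+1\qquad(p\text{ an odd prime}).$$
They observed that the square of the symplectic billiard map is a Minkowski billiard map, and applied the theorem of Blagojević, Harrison, Tabachnikov and Ziegler [5] on Finsler billiards. For generic regular tables the same reduction gives $N_{2p}\ge n(p-1)$.

To my knowledge these are the best previous bounds. The reduction does not count orbits of odd period, and for primes $p\ge5$ only $N_p\ge1$ was known.

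### New results

**Theorem A.** *For every table and every odd prime $p$,*
$$N_{2p}\ge 2(n-1)(p-1)+2,\qquad N_p\ge (n-1)(p-1)+2 .$$

For $k=\prod p^{b_p}$, put $\kappa(k)=2\max(b_2-1,0)+\sum_{p\text{ odd}}b_p(p-1)$.

**Theorem B.** *For every table and every $k\ge3$,*
$$N_k\ge\max\{\lceil k/2\rceil,\ (n-1)\kappa(k)+1\}.$$

Orbits are critical points of $F(z)=\sum_j\omega(z_j,z_{j+1})$ on $M^k$. Call a regular table *$k$-nondegenerate* if all its $k$-periodic orbits are nondegenerate critical points.

**Theorem C.**

1. *The $k$-nondegenerate tables are $C^\infty$-open and dense among regular tables.*
2. *Every $k$-nondegenerate table has $N_k\ge2m$. If $k=p$ or $k=2p$ with $p$ an odd prime, it has $N_k\ge2nm$; that is,*
$$N_p\ge n(p-1),\qquad N_{2p}\ge 2n(p-1).$$
3. *For every odd $k$ there is a $k$-nondegenerate table with $N_k=n(k-1)$.*

Thus both known bounds for period $2p$ are doubled. For period $p$, the generic minimum is exactly $n(p-1)$, and Theorem A is within $p-3$ of the optimum in every dimension. I do not claim optimality for even periods, or a bound of order $nk$ for all composite $k$.

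Let $\Pi(T)$ be the number of geometrically distinct periodic orbits of minimal period at most $T$. The theorem of [2] gives growth of order at least $T^2/\log T$. Theorem B removes the logarithm along a sequence.

**Corollary D.** *For every table, $\limsup_{T\to\infty}\Pi(T)/T^2\ge 3/(2\pi^2)$.*

### Method

The proofs do not use Minkowski billiards. We show that, for every $k$, the variational problem is governed by the space
$$Y=\{u\in S^k:\ \omega(u_j,u_{j+1})>0\text{ for all }j\in\mathbb Z_k\},\qquad S=S^{2n-1},$$
on which $G=\mathbb Z_k$ acts by shifts. Here $S^k$ denotes the $k$-fold product. We then detect the topology of $Y$ with two explicit families of polygons.

The strategy is modelled on work on Euclidean billiards: the product barrier of Farber and Tabachnikov [10], Farber's cup-length estimates [9], and Karasev's use of the $\mathbb Z_p$-index [12]. The first number in Theorem A equals Karasev's bound for $p$-periodic Euclidean orbits in $\mathbb R^{2n}$. The main new ingredients are the boundary estimate in Lemma 3 and the Fourier construction in Section 3.

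## 2. The variational problem

For $z\in M^k$ write
$$\nu_j=\nu(z_j),\qquad v_j=z_{j+1}-z_{j-1},\qquad \sigma_j=\omega(\nu_j,\nu_{j+1}).$$
Let $X(M)=\{z:\sigma_j>0\text{ for all }j\}$. The Gauss map gives an equivariant homeomorphism $X(M)\to Y$. We use two elementary facts, the first of which follows from strict convexity:
$$v_j=\lambda J\nu_j\ne0\ \Longrightarrow\ \lambda\sigma_j=\langle v_j,\nu_{j+1}\rangle>0, \tag{2}$$
$$v_j=0\ \Longrightarrow\ \sigma_{j-1}=-\sigma_j. \tag{3}$$
By (3), every point of $Y$ has minimal period at least $3$.

**Lemma 1.** *The $k$-periodic orbits are exactly the critical points of $F$ in $X(M)$.*

*Proof.* The derivative of $F$ in $z_j$ is $\omega(\cdot,v_j)$. It vanishes on $T_{z_j}M$ exactly when $v_j=\lambda_jJ\nu_j$ for some real $\lambda_j$. If all $\lambda_j>0$, then $z\in X(M)$ by (2). Conversely, in $X(M)$ we have $v_j\neq0$ by (3), so $\lambda_j>0$ by (2). ∎

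**Lemma 2.** *If tables $M_\varepsilon$ converge to a table $M$ in $C^1$, then every limit of $k$-periodic orbits of $M_\varepsilon$ is a $k$-periodic orbit of $M$.*

*Proof.* In the limit, $v_j=\lambda_jJ\nu_j$ with $\lambda_j\ge0$ and $\sigma_j\ge0$. If $v_j=0$, then $\sigma_{j-1}=0$ by (3), so $v_{j-1}=0$ by (2). Hence if one $v_j$ vanishes, all do.

In that case, along the approximating orbits, the normals $\nu_0,\nu_2,\dots,\nu_{2k-2}$ converge to the same unit vector. This is impossible, because summing (1) over these indices gives $\sum\lambda_j\nu_j=0$ with positive coefficients. ∎

**Lemma 3.** *Let $M$ be regular and let $K\subset X(M)$ be compact. There is a smooth $G$-invariant function $f:X(M)\to\mathbb R$ with compact sublevel sets whose critical points are exactly the $k$-periodic orbits. It equals $-F$ near $K$ and near these orbits.*

*Proof.* Put $B=\sum_j\log\sigma_j$. Since $\sigma_j\le1$, the sets $\{-B\le R\}$ are compact. Let $\mathcal C\subset X(M)$ be the set of points at which
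$$s\,dF+t\,dB=0\quad\text{for some }s,t\ge0\text{ with }s+t=1. \tag{4}$$
It suffices to show that $\mathcal C$ has compact closure in $X(M)$. Indeed, we can then choose $R$ with $-B<R$ on $\mathcal C\cup K$ and set $f=-F+\chi(-B)$. Here $\chi$ is smooth and nondecreasing, vanishes on $(-\infty,R]$, and tends to $+\infty$. Every critical point of $f$ lies in $\mathcal C$, as does every orbit, and $f=-F$ near $\mathcal C$.

*Step 1: estimates at a solution of (4).* Put
$$\mu_j=t/\sigma_j,\qquad w_j=\mu_j\nu_{j+1}-\mu_{j-1}\nu_{j-1}.$$
Let $A_j=d\nu(z_j)$ be the shape operator. Its eigenvalues lie in $[c,1/c]$ for some $c=c(M)>0$. Equation (4) says that
$$s\,\omega(\eta,v_j)+\omega(A_j\eta,w_j)=0\qquad\text{for all }\eta\perp\nu_j .$$
Also $\omega(w_j,\nu_j)=-2t$. So there are $\xi_j\perp\nu_j$ and $\lambda_j\in\mathbb R$ with
$$Jw_j=\xi_j-2t\nu_j,\qquad sJv_j=-A_j\xi_j-\lambda_j\nu_j. \tag{5}$$
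Convexity gives $\langle v_j,\nu_{j+1}\rangle\ge0\ge\langle v_j,\nu_{j-1}\rangle$, so $\langle v_j,w_j\rangle\ge0$. Taking the inner product of the two equations in (5), we get
$$c|\xi_j|^2\le\langle A_j\xi_j,\xi_j\rangle\le2t\lambda_j. \tag{6}$$
If $t>0$, this gives $\lambda_j\ge0$. If $t=0$, then $\lambda_j>0$ by Lemma 1. In both cases $\lambda_j\le\operatorname{diam}M$.

Thus $\Lambda=2t+\max_j\lambda_j$ is positive and bounded above. For a constant $C=C(M)$,
$$|\xi_j|\le C\Lambda,\qquad |\mu_j-\mu_{j-1}|\le|w_j|\le C\Lambda,\qquad \mu_j|\nu_{j+1}-\nu_{j-1}|\le2|w_j|. \tag{7}$$

*Step 2: degeneration propagates.* Suppose that a sequence of solutions converges to a point of $M^k\setminus X(M)$. Pass to a subsequence along which each $\mu_j$ converges in $[0,\infty]$. We claim that $\sigma_j\to0$ implies $v_j\to0$.

If $\mu_j\to\infty$, then $\nu_{j+1}-\nu_{j-1}\to0$ by (7), so $v_j\to0$. Otherwise $t=\mu_j\sigma_j\to0$, and $\xi_j\to0$ by (6). By (5), the limit of $v_j$ is then parallel to $J\nu_j$, and by (2) it is zero. This proves the claim.

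By (3), $v_j\to0$ implies $\sigma_{j-1}\to0$. Since some $\sigma_j$ tends to zero, all $\sigma_j$ and all $v_j$ tend to zero.

*Step 3: total degeneration is impossible.* After a further subsequence and a shift, assume $\Lambda=2t+\lambda_0$. Extend the indices periodically, let $I=\{0,2,\dots,2k-2\}$, and consider
$$Q=\sum_{j\in I}\langle J(sv_j+w_j),\nu_0\rangle .$$
For $j\in I$, Step 2 gives $\nu_j-\nu_0\to0$ and $\omega(\nu_{j+1},\nu_0)\to0$. The sum of the $v_j$ over $I$ is zero, so by (7),
$$Q=\sum_{j\in I}(\mu_j-\mu_{j+1})\,\omega(\nu_{j+1},\nu_0)=o(\Lambda).$$
On the other hand, $\xi_j-A_j\xi_j\perp\nu_j$, so (5) and (7) give
$$Q=\sum_{j\in I}\langle\xi_j-A_j\xi_j,\nu_0-\nu_j\rangle-\sum_{j\in I}(\lambda_j+2t)\langle\nu_j,\nu_0\rangle\le-\Lambda+o(\Lambda).$$
This is a contradiction. ∎

The next statement holds for all tables, regular or not.

**Proposition 4.** *Suppose $N=N_k(M)<\infty$. Then every compact subset of $Y$ is covered by $N$ invariant open sets $U_1,\dots,U_N\subset Y$, each of which can be deformed equivariantly, within $Y$, into a single $G$-orbit.*

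*Proof.* Put the origin inside $M$. Choose regular tables $M_\varepsilon\to M$ in the Hausdorff metric [14, §3.4]. The convergence is $C^1$, by [13, Theorem 25.7] applied to the gauge functions. By radial projection, regard $X(M)$ and $X(M_\varepsilon)$ as open subsets of $S^k$, with the product round metric. The corresponding functions $F_\varepsilon$ converge to $F$ in $C^1(S^k)$.

Let $\gamma_1,\dots,\gamma_N\subset X(M)$ be the critical $G$-orbits. Choose $r>0$ so small that the closed $2r$-balls about their points are embedded, disjoint and contained in $X(M)$. Let $D_i\subset D_i'$ be the open $r$- and $2r$-neighbourhoods of $\gamma_i$. Choose $\delta>0$ with $|\nabla F|>\delta$ on each $\overline{D_i'}\setminus D_i$.

Let $c_1<\dots<c_h$ be the distinct values $-F(\gamma_i)$. Choose $0<\eta<r\delta/2$ so that the intervals $I_b=[c_b-\eta,c_b+\eta]$ are disjoint. By Lemma 2 we can fix $\varepsilon$ so small that:

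- $\overline{D_i'}\subset X(M_\varepsilon)$, and $|\nabla F_\varepsilon|>\delta$ on $\overline{D_i'}\setminus D_i$;
- every orbit $z$ of $M_\varepsilon$ lies in some $D_i$ and satisfies $|F_\varepsilon(z)-F(\gamma_i)|<\eta$.

Apply Lemma 3 to $M_\varepsilon$ with $K=\bigcup\overline{D_i'}$. The negative gradient flow $\phi_\tau$ of the resulting $f$ is equivariant and exists for all $\tau\ge0$.

Fix $b$, and consider only those $i$ with $-F(\gamma_i)=c_b$. Outside these $D_i$, the gradient is bounded away from zero on the compact set $f^{-1}(I_b)$. Hence there is $T$ such that every trajectory staying in $f^{-1}(I_b)$ for time $T$ meets one of these $D_i$. Leaving $D_i'$ afterwards would decrease $f$ by at least $r\delta>2\eta$. Therefore
$$\phi_T\{f\le c_b+\eta\}\subset\{f<c_b-\eta\}\cup\bigcup_{-F(\gamma_i)=c_b}D_i' .$$

All critical values of $f$, including its minimum, lie in the interiors of the $I_b$. The flow crosses any compact interval of regular values in bounded time. Given a compact subset of $X(M_\varepsilon)$, we descend successively through $I_h,\dots,I_1$ and obtain times $T_i$ such that the sets $U_i=\phi_{T_i}^{-1}(D_i')$ cover it.

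The flow, followed by radial contraction of the balls, deforms $U_i$ equivariantly into $\gamma_i$. Finally, transport these sets to $Y$ by the Gauss map of $M_\varepsilon$. ∎

## 3. Fourier polygons

Let $\zeta=e^{2\pi i/k}$. Let $L^l$ be $\mathbb C$ with the generator of $G$ acting by $\zeta^l$. Put
$$V=\bigoplus_{l=1}^m\mathbb C^n\otimes L^l,\qquad W=\bigoplus_{d=1}^{m-1}L^d ,$$
and write $S(V)$, $S(W)$ for the unit spheres. To $a=(a_1,\dots,a_m)\in V$ assign the polygon
$$P_j(a)=\sum_{l=1}^m\zeta^{lj}a_l .$$
This assignment is equivariant.

We have $\omega=\operatorname{Im}h$, where $h(a,b)=\sum_r\bar a_rb_r$ is the Hermitian product on $\mathbb C^n$. Expanding, and pairing the terms $(l,l+d)$ and $(l+d,l)$, gives
$$\omega(P_j,P_{j+1})=\sum_{l=1}^m\sin\frac{2\pi l}{k}\,|a_l|^2+\operatorname{Im}\sum_{d=1}^{m-1}\zeta^{dj}q_d(a), \tag{8}$$
where
$$q_d(a)=\sum_{l=1}^{m-d}(\zeta^{l+d}-\zeta^{-l})\,h(a_l,a_{l+d}).$$
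The map $q=(q_1,\dots,q_{m-1}):V\to W$ is equivariant.

All the sines in (8) are positive. So on $S(V)$, the $m-1$ complex equations $q=0$ imply all $k$ inequalities $\omega(P_j,P_{j+1})>0$. Consequently $S(V)$ is the union of the invariant open sets
$$O=\{\omega(P_j,P_{j+1})>0\text{ for all }j\},\qquad O'=\{q\ne0\}.$$
They carry equivariant maps
$$O\to Y,\quad a\mapsto(P_j/|P_j|)_j,\qquad\qquad O'\to S(W),\quad a\mapsto q/|q|. \tag{9}$$
If $m=1$, then $O'$ and $S(W)$ are empty.

**Lemma 5.** *If $N=N_k(M)<\infty$, there are $G$-orbits $\Omega_1,\dots,\Omega_N\subset Y$ and a $G$-map to the join*
$$S(V)\longrightarrow S(W)*\Omega_1*\dots*\Omega_N .$$

*Proof.* Apply Proposition 4 to the image in $Y$ of the compact set $S(V)\setminus O'$. The preimages of the $U_i$, together with $O'$, form an invariant open cover of $S(V)$. Its members map equivariantly to $G$-orbits $\Omega_i$ and to $S(W)$, respectively. An invariant partition of unity combines these maps into a map to the join. ∎

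**Proof of Theorem A.** Let $k=p$ or $2p$, and assume $N=N_k<\infty$. The subgroup $\mathbb Z_p\subset G$ is generated by the shift by $1$ or $2$, so it acts freely on $Y$. Since $m<p$, it also acts freely on $S(V)$ and $S(W)$.

The target in Lemma 5 is therefore a free $\mathbb Z_p$-complex of dimension $2(m-1)+N-1$. Dold's theorem [8] says that a sphere with a free $\mathbb Z_p$-action has no equivariant map to a free complex of smaller dimension. Hence
$$2nm-1\le2(m-1)+N-1,$$
that is, $N\ge2(n-1)m+2$. Substitute $m=p-1$ for $k=2p$, and $m=(p-1)/2$ for $k=p$. ∎

**Proof that $N_k\ge(n-1)\kappa(k)+1$.** We use the standard $K$-theoretic form of the Borsuk–Ulam theorem; compare [7].

First let $k=p^b\ge3$, and assume $N=N_k<\infty$. Put $d=k/p$ if $p$ is odd, and $d=k/4$ if $p=2$. Minimal periods in $Y$ are at least $3$, so every stabilizer lies in the subgroup $H$ of order $d$. Thus every $\Omega_i$ maps equivariantly to $G/H$.

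The group $H$ is the kernel of $L^d$. The join $(G/H)*(G/H)$ is a graph with a free $G/H$-action, so it maps equivariantly to the connected space $S(L^d)$. Grouping the $\Omega_i$ in pairs, Lemma 5 gives a $G$-map
$$S(V)\to S(U),\qquad U=W\oplus(L^d)^{\oplus\lceil N/2\rceil}.$$

For a sum of characters put $e(\bigoplus L^{l_i})=\prod(1-L^{l_i})\in R(G)$. Then $K_G^0(S(U))=R(G)/(e(U))$, and likewise for $V$ [3, §2.7]. The map above therefore forces $e(V)$ to divide $e(U)$.

Evaluate at $L=\zeta$. For $0<l<k$, the element $1-\zeta^l$ of $\mathbb Z[\zeta]$ has $(1-\zeta)$-adic valuation $\gcd(l,k)$. Writing $\Sigma=\sum_{l=1}^m\gcd(l,k)$, we obtain
$$n\Sigma\le\Sigma-\gcd(m,k)+d\lceil N/2\rceil .$$
Now $\sum_{l=1}^{k-1}\gcd(l,k)=b(p-1)p^{b-1}$. Hence $\Sigma/d=b(p-1)/2$ for odd $p$, and $\Sigma/d=b-1$ for $p=2$. In both cases $\Sigma/d$ is the integer $\kappa(k)/2$. So $\lceil N/2\rceil\ge(n-1)\kappa(k)/2+1$, which gives the claim for prime powers.

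For general $k$, add these bounds over the maximal prime-power divisors of $k$ other than $2$. No orbit is counted twice, since an orbit cannot have two coprime periods. ∎

The same construction gives torsion classes, which we need for Theorem C.

**Lemma 6.** *Let $k=p$ or $2p$, with $p$ an odd prime. Let $y\in H^2(Y/\mathbb Z_p;\mathbb Z)$ be the first Chern class of the flat line bundle defined by $L^1$. Then $py=0$ and $y^{(n-1)m}\neq0$.*

*Proof.* The class $y$ comes from a generator of $H^2(B\mathbb Z_p;\mathbb Z)=\mathbb Z_p$, so $py=0$. We use the same letter on every free $\mathbb Z_p$-quotient.

By (9), the Euler class $(m-1)!\,y^{m-1}$ of $W$ vanishes on $O'/\mathbb Z_p$. If $y^{(n-1)m}$ vanished on $Y/\mathbb Z_p$, it would vanish on $O/\mathbb Z_p$. The product $(m-1)!\,y^{nm-1}$ would then vanish on the lens space $S(V)/\mathbb Z_p$. But this lens space has dimension $2nm-1$, so $y^{nm-1}$ has order $p$ there, and $p\nmid(m-1)!$. ∎

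## 4. Polygons made from semicircles

**Lemma 7.** *For every $k\ge3$ there are $G$-invariant classes $\alpha\in H^{2n-1}(Y;\mathbb Q)$ and $\beta\in H^{2n-2}(Y;\mathbb Q)$, a closed manifold $E$, and a map $\psi:E\to Y$ with $\psi^*(\alpha\beta^{m-1})\ne0$.*

*Proof.* For $u\in Y$ and $j\in\mathbb Z$, put $x(j)=J^{-j}u_j$. Then
$$\langle x(j),x(j+1)\rangle=\omega(u_j,u_{j+1})>0 .$$
Thus $Y$ is the space of sequences in $S$ with $x(j+k)=J^{-k}x(j)$ whose consecutive terms are at spherical distance less than $\pi/2$.

Join consecutive terms by shortest arcs, at constant speed, to get a path $x(\tau)$. Define
$$\Gamma:Y\times(\mathbb R/k\mathbb Z)\to S,\qquad \Gamma(u,\tau)=e^{i\pi\tau/2}x(\tau).$$
Write the pullback of the orientation class of $S$ as $\alpha\times1+\beta\times\iota$, where $\iota$ is the orientation class of the circle. Shifting $u$ amounts to rotating the circle, so $\alpha$ and $\beta$ are invariant. The class $\alpha$ is the pullback of the orientation class under $u\mapsto u_0$.

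We test these classes on a cycle of Bott–Samelson type [6]. Let
$$E=\{(x,e_1,\dots,e_{m-1}):\ x,e_r\in S,\ e_r\perp x\}.$$
It is a bundle over $S$ with fibre $(S^{2n-2})^{m-1}$. It is simply connected, hence orientable.

To a point of $E$ assign the following path. Go from $x$ to $-x$ along the semicircle through $e_1$, return along the semicircle through $e_2$, and continue for $m-1$ semicircles. If $k$ is odd, append the quarter circle $e^{i\theta}(-1)^{m-1}x$, $0\le\theta\le\pi/2$.

For both $k=2m+1$ and $k=2m+2$, this path ends at $J^{-k}x$ and has length less than $k\pi/2$. Parametrize it at constant speed as $c:[0,k]\to S$. Then $u_j=J^jc(j)$ defines a map $\psi:E\to Y$.

For $\tau\in[j,j+1]$, both $c(\tau)$ and the corresponding $x(\tau)$ are at distance less than $\pi/2$ from $c(j)$. They are therefore never antipodal. So $\Gamma\circ(\psi\times\mathrm{id})$ is homotopic to the map given by $e^{i\pi\tau/2}c(\tau)$.

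Fix $x$ and all but one of the $e_r$. The resulting map $S^{2n-2}\times S^1\to S$ does not depend on $e_r$ outside the time interval of the $r$-th semicircle. Its degree is thus the degree of the map induced on the suspension of $S^{2n-2}$ over that interval. Deforming the factor $e^{i\pi\tau/2}$ to $1$ turns the latter map into a homeomorphism. So the degree is $\pm1$.

It follows that $\psi^*\beta$ restricts on a fibre to $\sum_r\pm b_r$, where $b_r$ is the orientation class of the $r$-th factor. Since $\psi^*\alpha$ is the pullback of the orientation class of the base,
$$\langle\psi^*(\alpha\beta^{m-1}),[E]\rangle=\pm(m-1)!\ne0. \qquad ∎$$

**End of the proof of Theorem B.** Suppose $N=N_k<\infty$, and cover $\psi(E)$ by sets $U_1,\dots,U_N$ as in Proposition 4. Every class of positive degree on $Y$ vanishes on each $U_i$. So every product of $N$ such classes vanishes on $\bigcup U_i$. By Lemma 7, a product of $m$ such classes does not. Hence $N\ge m+1=\lceil k/2\rceil$. ∎

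**Proof of Corollary D.** Suppose the upper limit is less than a real number $c$. Then $\Pi(t)\le ct^2+C$ for all $t>0$ and some $C$. Counting iterates and using Theorem B, for integer $T$,
$$\frac{T^2}{4}-O(1)\le\sum_{k=3}^TN_k=\sum_{j=1}^T\Pi(T/j)\le \frac{c\pi^2}{6}T^2+CT .$$
Thus $c\ge3/(2\pi^2)$. ∎

## 5. Proof of Theorem C

### Genericity

For planar tables, genericity of nondegeneracy is proved in [4]. We also use multijet transversality.

By Lemma 2, if regular tables converge in $C^2$ to a regular table, then degenerate orbits subconverge to a degenerate orbit. This proves openness.

For density, note that the Hessian of $F$ at an orbit is the quadratic form
$$2\sum_j\omega(\eta_j,\eta_{j+1})-\sum_j\lambda_j\langle A_j\eta_j,\eta_j\rangle,\qquad \eta_j\in T_{z_j}M. \tag{10}$$
Describe tables by their radial functions $\rho:S\to(0,\infty)$. Fix a surjection $\pi:\mathbb Z_k\to\{1,\dots,s\}$, recording which vertices coincide. Consider the $2$-jets of $\rho$ at distinct points $x_1,\dots,x_s$ such that $z_j=\rho(x_{\pi(j)})x_{\pi(j)}$ satisfies (1) and (10) is degenerate. They form a semialgebraic set.

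Given the points and the values of $\rho$, equation (1) determines the normals, and hence all $s(2n-1)$ first derivatives. Given these as well, the second derivatives correspond affinely and bijectively to the $s$ shape operators. Degeneracy is a nontrivial polynomial condition on these operators, because (10) is negative definite when all of them are large multiples of the identity.

Our set is therefore a finite union of submanifolds of codimension greater than $s(2n-1)$. By the multijet transversality theorem [11, Chapter II, Theorem 4.13], a residual set of functions $\rho$ avoids it. There are finitely many $\pi$, so density follows.

### Lower bounds

Let $M$ be $k$-nondegenerate. By Lemma 2 it has finitely many $k$-periodic orbits. The function $f$ of Lemma 3 is then an invariant Morse function with compact sublevel sets and $N_k$ critical $G$-orbits. In particular, the Borel cohomology $H_G^*(Y;\mathbb Z)$ is finitely generated in each degree.

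By equivariant Morse theory [15], a critical $G$-orbit with stabilizer $H$ and negative disc $D$ contributes $H_H^*(D,\partial D;\mathbb K)$ to the cohomology over a field $\mathbb K$. If $|H|$ is invertible in $\mathbb K$, this equals $H^*(D,\partial D;\mathbb K)^H$ and has dimension at most one. So, whenever all stabilizer orders are invertible in $\mathbb K$,
$$N_k\ge\dim H_G^*(Y;\mathbb K). \tag{11}$$

By Lemma 7, the classes $\beta^r$ and $\alpha\beta^r$, for $0\le r\le m-1$, are invariant, nonzero and of distinct degrees. Thus $\dim H_G^*(Y;\mathbb Q)\ge2m$, and $N_k\ge2m$.

Now let $k=p$ or $2p$, with $p$ an odd prime. Stabilizers have order at most $2$, so (11) holds for $\mathbb K=\mathbb F_p$.

For $1\le r\le(n-1)m$, the class $c_1(L^1)^r\in H_G^{2r}(Y;\mathbb Z)$ is torsion. By Lemma 6, its restriction to $\mathbb Z_p$ has order $p$. Hence $H_G^*(Y;\mathbb Z)$ has $p$-torsion in at least $(n-1)m$ degrees. By the universal coefficient theorem, each infinite cyclic summand contributes $1$ to the total mod $p$ dimension, and each cyclic summand of $p$-power order contributes $2$. Therefore
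$$N_k\ge2m+2(n-1)m=2nm .$$

### Sharpness for odd periods

Let $k$ be odd. We first find all orbits of the round sphere $S$.

There, (1) reads $z_{j+1}-z_{j-1}=\lambda_jJz_j$. The conditions $|z_{j\pm1}|=1$ give $\lambda_j=2\sigma_j=2\sigma_{j-1}$, so $\lambda_j=\lambda$ is constant. The Fourier coefficients of $z$ then satisfy
$$\big(2\sin(2\pi l/k)-\lambda\big)\hat z_l=0 .$$
Since $k$ is odd, the numbers $\sin(2\pi l/k)$, $l\in\mathbb Z_k$, are distinct. So the orbits form exactly $m$ spheres
$$C_l=\{(\zeta^{lj}a)_j:\ a\in S\},\qquad 1\le l\le m .$$

Each $C_l$ is a Morse–Bott critical manifold. By unitary invariance it suffices to check this at $a=(1,0,\dots,0)$. Put $\theta=2\pi l/k$ and use coordinates
$$z_j=\big(\sqrt{1-|\eta_j|^2}\,e^{i(j\theta+\tau_j)},\ \eta_j\big),\qquad \tau_j\in\mathbb R,\ \eta_j\in\mathbb C^{n-1}.$$
With $\eta_j=\sum_r\zeta^{rj}\hat\eta_r$, the quadratic part of $F$ is
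$$-\frac{\sin\theta}{2}\sum_j(\tau_{j+1}-\tau_j)^2+k\sum_{r\in\mathbb Z_k}\Big(\sin\frac{2\pi r}{k}-\sin\theta\Big)|\hat\eta_r|^2 .$$
Its kernel has dimension $1+2(n-1)=\dim C_l$, as required.

We use the following standard consequence of the implicit function theorem twice.

> Let $g_\varepsilon=g_0+\varepsilon g_1+O(\varepsilon^2)$ be a smooth family of functions. Let $C$ be a compact Morse–Bott critical manifold of $g_0$ on which $g_1$ is Morse. For small $\varepsilon\ne0$, the critical points of $g_\varepsilon$ near $C$ are nondegenerate and correspond bijectively to those of $g_1|_C$. The bijection respects any finite symmetry of the family.

For small $\delta>0$, define a function on $S\subset\mathbb C^n$ by
$$g(x)=\sum_{r=1}^n\Big(r|x_r|^2+\operatorname{Re}\frac1{1-\delta x_r}\Big).$$
If $\zeta^l$ has order $d$, then
$$\bar g_l(x):=\frac1k\sum_jg(\zeta^{lj}x)=\sum_{r=1}^n\Big(r|x_r|^2+\operatorname{Re}\frac1{1-\delta^dx_r^d}\Big).$$
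The function $\sum r|x_r|^2$ is Morse–Bott on $S$, and its critical set consists of the $n$ coordinate circles. On the $r$-th circle, the term of first order in $\delta^d$ is $\operatorname{Re}x_r^d$, which has $2d$ nondegenerate critical points.

We can therefore fix $\delta$ so that, for every $l$, the function $\bar g_l$ is Morse with $2nd$ critical points. These form $2n$ orbits under multiplication by $\zeta^l$.

Finally, let $M_\varepsilon=\{(1+\varepsilon g(x))x:x\in S\}$, which is a regular table for small $\varepsilon$. In radial coordinates,
$$F_\varepsilon=F_0+\varepsilon\sum_j\big(g(z_j)+g(z_{j+1})\big)\omega(z_j,z_{j+1})+O(\varepsilon^2),\qquad z\in S^k .$$
On $C_l$, the coefficient of $\varepsilon$ is $2k\sin(2\pi l/k)\,\bar g_l(a)$. So for small $\varepsilon\ne0$ there are exactly $2n$ critical $G$-orbits near each $C_l$, all nondegenerate. They are billiard orbits by Lemma 1, and there are no others by Lemma 2. Hence
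$$N_k(M_\varepsilon)=2nm=n(k-1). \qquad ∎$$
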